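# Abelian envelopes of Knop's tensor categories: a complete criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flake and Gruber realized Knop's category $\mathcal T(\mathcal R,\delta)$ as the tilting objects of a highest weight tensor category $\mathcal C$. They showed that $\mathcal C$ is its abelian envelope provided an envelope exists. We determine exactly when one exists: every indecomposable surjection with vanishing Knop invariant must be a product projection. This can fail, even for modules over $\mathbb Z/4$. We also prove a universal property of $\mathcal C$ that holds for every $\delta$. Finally, we extend the highest weight theorem to a class of permutation categories that includes every measure on every $\omega$-stable $\omega$-categorical structure.

## 1. Introduction

Throughout, $k$ is algebraically closed of characteristic $0$. As in [FG], a *tensor category* is an essentially small $k$-linear abelian rigid monoidal category with $\operatorname{End}(\mathbf 1)=k$. It is *pre-Tannakian* if it is symmetric, Hom-finite and of finite length. A *tensor functor* is a $k$-linear monoidal functor.

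A faithful tensor functor $\mathcal P\to\mathcal C$ to a tensor category is a *weak abelian envelope* if, for every tensor category $\mathcal E$, restriction is an equivalence from exact tensor functors $\mathcal C\to\mathcal E$ to faithful tensor functors $\mathcal P\to\mathcal E$. It is an *abelian envelope* if it is also full.

Let $\mathcal R$ be an essentially small, finitely complete, subobject-finite, exact Mal'cev category with a degree function $\delta$. Let $\mathcal T(\mathcal R,\delta)$ be Knop's tensor envelope [Kn]. We assume that the terminal object $1$ has no proper subobject, which is equivalent to $\operatorname{End}(\mathbf 1)=k$. For a surjection $e\colon y\to x$, Knop defines
$$\omega_e=\sum_{u\subseteq y,\ e(u)=x}\operatorname{M\ddot ob}(u,y)\,\delta(u\to x),$$
using the Möbius function of the lattice of subobjects. A surjection is *indecomposable* if it is not invertible and is not a composite of two non-invertible surjections. It is a *product projection* if it is isomorphic over $x$ to some $x\times s\to x$.

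### Previously known results

* Knop [Kn] proved that $\mathcal T(\mathcal R,\delta)$ is semisimple if and only if $\omega_e\neq0$ for all indecomposable $e$.
* Flake and Gruber [FG, Theorem A] constructed a pre-Tannakian lower finite highest weight category $\mathcal C(\mathcal R,\delta)$ with tilting category $\mathcal T(\mathcal R,\delta)$. They proved that it is the abelian envelope *if one exists*.
* Envelopes exist for $\underline{\mathrm{Rep}}(S_t)$ [CO] and $\underline{\mathrm{Rep}}(GL_t(\mathbb F_q))$ [HS]. More generally, they exist when the associated measure is quasi-regular with property (P) [HS, FG].
* Flake, Laugwitz and Posur [FLP] showed that the existence of splitting objects suffices. This approach has been applied to wreath products [FHH], and to affine groups and many subcategories [FM].

These existence results give sufficient conditions only. Coulembier and Snowden [CS] found an oligomorphic tilting category with no envelope. I know of no earlier such example among the categories $\mathcal T(\mathcal R,\delta)$ above.

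### New results

**Theorem A.** *The following are equivalent.*

(a) *Every indecomposable surjection $e$ with $\omega_e=0$ is a product projection.*

(b) *$\mathcal C(\mathcal R,\delta)$ is an abelian envelope of $\mathcal T(\mathcal R,\delta)$.*

(c) *$\mathcal T(\mathcal R,\delta)$ has a weak abelian envelope.*

(d) *Every object of $\mathcal C(\mathcal R,\delta)$ is a quotient of a tilting object.*

*The same holds if envelopes are defined using only symmetric tensor functors, with symmetric or with pre-Tannakian targets.*

The implication (b)⇒(d) is not formal, since abelian envelopes without the quotient property exist [FGH]. Section 7 evaluates (a) in examples. It gives both new envelopes and categories with no envelope.

Theorem A rests on a result about the Harman–Snowden categories $\mathcal P(\mathbf S,\mu)$. The terms are defined in §2. Its hypothesis (E) does not involve the measure $\mu$. It holds for the categories $\mathcal T(\mathcal R,\delta)$ and for the automorphism group of every $\omega$-stable $\omega$-categorical structure.

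**Theorem B.** *Let $\mathbf S$ be an oligomorphic class satisfying* (E), *let $\mu$ be any measure on it, and put $\mathcal P=\mathcal P(\mathbf S,\mu)$.*

1. *There is a pre-Tannakian lower finite highest weight category $\mathcal C$ with $\operatorname{Tilt}(\mathcal C)=\mathcal P$ as symmetric monoidal categories.*
2. *For every tensor category $\mathcal E$, restriction is an equivalence from exact tensor functors $\mathcal C\to\mathcal E$ to those tensor functors $F\colon\mathcal P\to\mathcal E$ for which $F(f_*)$ is an epimorphism for every surjection $f$ in $\mathbf S$. Symmetric functors correspond to symmetric functors.*
3. *If $\mu$ is normal, then $\mathcal C$ is an abelian envelope of $\mathcal P$, and every object of $\mathcal C$ is a quotient of an object of $\mathcal P$.*
4. *Suppose $k=\mathbb C$ and $\mathbf S$ has countably many isomorphism classes. If $\mathcal P$ has a weak abelian envelope, then $\mu$ is normal.*

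The extra assumptions in (4) are not needed for Theorem A.

The construction of $\mathcal C$ as a heart in $K^b(\mathcal P)$ follows [FG], which builds on the triangular categories of Sam and Snowden [SS]. Condition (E) and the use of unitary representations are suggested by [Ts] and [BIT].

## 2. Permutation categories

An *oligomorphic class* $\mathbf S$ for a group $G$ is an essentially small class of $G$-sets, each with finitely many orbits. It must contain the point and be closed under isomorphisms, finite products, finite disjoint unions and $G$-subsets. A *stabilizer* is the stabilizer of a point of a member of $\mathbf S$. This is the setting of a pro-oligomorphic group with a stabilizer class [HS, Sn].

A *measure* assigns a scalar $\mu(Y\to X)$ to each map of transitive sets in $\mathbf S$. It is $1$ on isomorphisms and multiplicative under composition. For each map $X'\to X$ of transitive sets it satisfies
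$$\mu(Y\to X)=\sum_W\mu(W\to X'),$$
where $W$ runs over the orbits of $Y\times_XX'$.

Harman and Snowden [HS] attach to these data a category with objects $\langle X\rangle$, $X\in\mathbf S$. Morphisms $\langle X\rangle\to\langle Y\rangle$ are invariant functions ("matrices") on $Y\times X$. Composition is
$$(gf)(z,x)=\sum_W g(z,y)f(y,x)\,\mu(W\to O).\tag{2.1}$$
Here $O$ is the orbit of $(z,x)$, $W$ runs over the orbits of $O\times Y$, and $y$ is chosen with $(z,x,y)\in W$.

Let $\mathcal P=\mathcal P(\mathbf S,\mu)$ be the Karoubi envelope. It is rigid and symmetric, with $\langle X\rangle\otimes\langle Y\rangle=\langle X\times Y\rangle$. Each $\langle X\rangle$ is self-dual, and duality transposes matrices.

The graph of $f\colon Y\to X$ gives a morphism $f_*\colon\langle Y\rangle\to\langle X\rangle$. For transitive sets, $f_*(f_*)^t=\mu(f)\,\mathrm{id}$. Hence:

**(2.2)** If over each orbit $X_0\subseteq X$ there is an orbit $Y_0\subseteq Y$ with $\mu(Y_0\to X_0)\ne0$, then $f_*$ is a split epimorphism.

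Rephrasing a definition of [HS], call $\mu$ *normal* if for every surjection $f$ there is a nonempty $Z\in\mathbf S$ such that $f_*\otimes\mathrm{id}_{\langle Z\rangle}$ is a split epimorphism.

Let $\mathcal D$ be the category of $G$-modules that are summands of the ordinary permutation modules $kX$, $X\in\mathbf S$. Maps $kX\to kY$ are column-finite invariant matrices. A map with fibres of finite size $n$ has measure $n$, because it becomes trivial after base change. So (2.1) is the usual product on column-finite matrices. We obtain a symmetric tensor functor $\iota\colon\mathcal D\to\mathcal P$ with
$$\mathcal P(\iota A,(\iota B)^*)=\mathcal D(A\otimes B,k).\tag{2.3}$$

Our hypothesis is the following. It is independent of the field of characteristic $0$.

> **(E)** For $X,Y\in\mathbf S$, every invariant function on $X\times Y$ is a linear combination of functions $\sum_{z\in Z}f(z,x)g(z,y)$, with $Z\in\mathbf S$, $f\in\mathcal D(kX,kZ)$ and $g\in\mathcal D(kY,kZ)$.

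We use two results of Cherlin, Harrington and Lachlan [CHL] about a countable $\omega$-stable $\omega$-categorical structure $M$.

* $M$ is *one-based*: the canonical base of $\operatorname{stp}(x/y)$ is algebraic over $x$.
* $M$ is *smoothly approximated* [CHL, Corollary 7.4]. That is, each finite subset lies in a finite set $N$ such that tuples from $N$ of the same type are conjugate under an automorphism of $M$ preserving $N$.

**Lemma 2.1.** *For such $M$ and $G=\operatorname{Aut}(M)$, the class of $\emptyset$-definable sets of $M^{\rm eq}$ satisfies* (E).

*Proof.* Let $O$ be the orbit of $(x,y)$, and let $c\in M^{\rm eq}$ be the canonical base of $\operatorname{stp}(x/y)$. It is algebraic over $x$ and over $y$. So the indicator functions $f$ and $g$ of the orbits of $(c,x)$ and $(c,y)$ are column-finite.

The function $\sum_zf(z,-)g(z,-)$ is a positive integer on $O$. Every orbit in its support contains a pair $(x',y)$ with $x'$ realizing the stationary type $\operatorname{tp}(x/c)$. Either $x'$ is independent from $y$ over $c$, so that $(x',y)\in O$, or $\operatorname{RM}(x'/y)<\operatorname{RM}(x/y)$. Induct on Morley rank. ∎

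## 3. The highest weight category

In §§3–5 we assume (E).

For transitive $X,Y$, write $Y\preceq X$ if $\mathcal D(kX,kY)\ne0$. This is a preorder, as one sees by multiplying nonnegative matrices. Write $\sim$ for the associated equivalence relation.

For $x\in X\sqcup Y$, let $a(x)$ be the union of the finite $G_x$-orbits in $X\sqcup Y$. This set is finite, and $y\in a(x)$ implies $a(y)\subseteq a(x)$. If $X\sim Y$, all these sets have the same size, so $y\in a(x)$ implies $x\in a(y)$. Thus, for $X\sim Y$, column-finite invariant matrices are also row-finite.

The algebras $\operatorname{End}_G(kX)$ are defined over $\mathbb Q$. By scalar extension from $\overline{\mathbb Q}$, the statements in the next paragraph and in Lemma 3.1 may therefore be checked over $\mathbb C$.

Over $\mathbb C$, the invariant matrices that are both row- and column-finite are exactly the bounded intertwiners $\ell^2X\to\ell^2Y$. So $\operatorname{End}_G(kX\oplus kY)$ is semisimple when $X\sim Y$. Let $I_\lambda$, $\lambda\in\Lambda$, be the indecomposable objects of $\mathcal D$. Write $I_\lambda=\epsilon\, kX_\lambda$, with $X_\lambda$ transitive and $\epsilon$ a primitive idempotent. Then:

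* $\operatorname{End}(I_\lambda)=k$. If $\nu\ne\lambda$ and $\mathcal D(I_\lambda,I_\nu)\ne0$, then $X_\nu$ is strictly below $X_\lambda$.
* Over $\mathbb C$, the completions $\hat I_\lambda=\epsilon\,\ell^2X_\lambda$ are pairwise inequivalent irreducible unitary representations.
* Setting $I_{\lambda^*}=\epsilon^tkX_\lambda$ defines an involution of $\Lambda$, and $\iota I_{\lambda^*}=(\iota I_\lambda)^*$. Over $\mathbb C$, choosing $\epsilon$ self-adjoint shows that $I_{\lambda^*}$ is the complex conjugate of $I_\lambda$.

The standard bilinear form on $kX_\lambda$ restricts to a nonzero pairing $b_\lambda\colon I_\lambda\otimes I_{\lambda^*}\to k$.

**Lemma 3.1.** *For $A,B\in\mathcal D$, the pairings $b_\lambda$ give a natural isomorphism*
$$\bigoplus_\lambda\mathcal D(A,I_\lambda)\otimes\mathcal D(B,I_{\lambda^*})\xrightarrow{\ \sim\ }\mathcal D(A\otimes B,k).$$

*Proof.* For transitive $Z$, write $\mathrm{id}_{kZ}=\sum\epsilon_i$ with primitive orthogonal idempotents. The standard form is $(a,b)=\sum_i(\epsilon_ia,\epsilon_i^tb)$. So (E) gives surjectivity.

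For injectivity, take $k=\mathbb C$. For finitely many $\lambda$, choose bases $f_{\lambda i}$ of $\mathcal D(A,I_\lambda)$ and $g_{\lambda j}$ of $\mathcal D(B,I_{\lambda^*})$. The map $(f_{\lambda i})\colon A\to\bigoplus_{\lambda,i}\hat I_\lambda$ has dense image. Otherwise a nonzero intertwiner to some $\hat I_\lambda$ would kill the image, and Schur's lemma would give a linear relation among the $f_{\lambda i}$. The same holds for $(g_{\lambda j})$.

Since the $b_\lambda$ are bounded and nonzero, an identity $\sum c_{\lambda ij}\,b_\lambda(f_{\lambda i}a,g_{\lambda j}b)=0$ for all $a,b$ forces all $c_{\lambda ij}=0$. ∎

Taking $A=B=kX$ shows that $\sum_\lambda(\dim\mathcal D(kX,I_\lambda))^2$ is finite. In particular, only finitely many $\sim$-classes lie below a transitive $X$.

Give $\Lambda$ the partial order generated by declaring $\nu\le\lambda$ when $\mathcal D(I_\lambda,I_\nu)\ne0$. Each $\lambda$ has finitely many such $\nu$, and descending chains from $\lambda$ have bounded length. So $\Lambda$ is lower finite. The involution $*$ preserves the order.

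The projective functor $\mathcal D(I_\lambda,-)$ has finite length, and its composition factors other than its top have weights $<\lambda$. Its top therefore has a finite projective resolution. By Yoneda's lemma this is a bounded complex
$$K_\lambda=(I_\lambda\to K^1_\lambda\to K^2_\lambda\to\cdots)$$
in $\mathcal D$, whose higher terms are sums of $I_\nu$ with $\nu<\lambda$. It satisfies $H^\bullet\mathcal D(K_\lambda,I_\nu)=\delta_{\lambda\nu}k$, in degree $0$.

In $\mathcal K=K^b(\mathcal P)$ put $\Delta_\lambda=\iota K_\lambda$ and $\nabla_\lambda=(\Delta_{\lambda^*})^*$. For bounded complexes $K,K'$ in $\mathcal D$, (2.3) and Lemma 3.1 give
$$\operatorname{Hom}^\bullet_{\mathcal K}(\iota K,(\iota K')^*)=H^\bullet\mathcal D(K\otimes K',k)=\bigoplus_\rho H^\bullet\mathcal D(K,I_\rho)\otimes H^\bullet\mathcal D(K',I_{\rho^*}).\tag{3.1}$$
In particular,
$$\operatorname{Hom}^\bullet_{\mathcal K}(\iota K,\nabla_\nu)=H^\bullet\mathcal D(K,I_\nu),\qquad \operatorname{Hom}^\bullet_{\mathcal K}(\Delta_\lambda,\nabla_\nu)=\delta_{\lambda\nu}k.\tag{3.2}$$

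Call $K$ *pure* if $H^\bullet\mathcal D(K,I_\nu)$ is concentrated in degree $0$ for all $\nu$. Objects of $\mathcal D$ and the complexes $K_\lambda$ are pure.

**Lemma 3.2.** *Tensor products of pure complexes are pure.*

*Proof.* By (3.1), $K$ is pure if and only if $H^\bullet\mathcal D(K\otimes B,k)$ is concentrated in degree $0$ for every $B\in\mathcal D$. This criterion shows that if $K'$ is pure, so is $K'\otimes B$. Now apply (3.1) to the pure complexes $K$ and $K'\otimes B$, and use the criterion again. ∎

### Proof of Theorem B(1)

For a finite order ideal $\Gamma\subseteq\Lambda$, the three families $\iota I_\lambda$, $\Delta_\lambda$ and $\nabla_\lambda$ ($\lambda\in\Gamma$) generate the same triangulated subcategory $\mathcal K_\Gamma$. The map $\Delta_\lambda\to\iota I_\lambda\to\nabla_\lambda$ has cone in $\mathcal K_{<\lambda}$. Together with (3.2), this says that the $\nabla_\lambda$ form an exceptional collection with dual collection $\Delta_\lambda$. In particular $\mathcal K_\Gamma$ is admissible, hence closed under summands. So $\mathcal K=\bigcup_\Gamma\mathcal K_\Gamma$.

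We apply the standard theorem on such collections [Be] to each $\mathcal K_\Gamma$ and take the union. It gives a bounded $t$-structure with
$$\mathcal K^{\le0}=\{M:\operatorname{Hom}^{<0}(M,\nabla_\lambda)=0\ \forall\lambda\},\qquad \mathcal K^{\ge0}=\{M:\operatorname{Hom}^{<0}(\Delta_\lambda,M)=0\ \forall\lambda\}.$$
These are the extension closures of the $\Delta_\lambda[i]$ and of the $\nabla_\lambda[-i]$, $i\geq0$, respectively. The heart $\mathcal C$ has finite length. If it contains all $\Delta_\lambda$ and $\nabla_\lambda$, it is a highest weight category with these standard and costandard objects ([Be], [BGS, §3.2]).

Duality exchanges $\mathcal K^{\le0}$ and $\mathcal K^{\ge0}$. By (3.2), $\iota$ sends pure complexes into $\mathcal K^{\le0}$. As $\langle X\rangle$ is self-dual, $\mathcal P\subseteq\mathcal C$. Now $\Delta_\lambda$ is a complex of objects of the heart in nonnegative degrees, so it lies in $\mathcal K^{\ge0}$. Hence $\Delta_\lambda$ and $\nabla_\lambda$ lie in $\mathcal C$, and $\mathcal C$ is a lower finite highest weight category.

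For $P\in\mathcal P$, (3.2) and duality give $\operatorname{Ext}^1(P,\nabla_\lambda)=0=\operatorname{Ext}^1(\Delta_\lambda,P)$. So $P$ is tilting. The indecomposable tilting object $T(\lambda)$ is a summand of $\iota I_\lambda$, which has highest weight $\lambda$. Thus $\operatorname{Tilt}(\mathcal C)=\mathcal P$.

By Lemma 3.2, $\Delta_\lambda\otimes\Delta_\nu\in\mathcal K^{\le0}$. So $\mathcal K^{\le0}$ is closed under $\otimes$, and by duality so is $\mathcal K^{\ge0}$. Therefore $\mathcal C$ is closed under tensor products and duals, and is pre-Tannakian. ∎

**Lemma 3.3.** *If $f\colon Y\to X$ is surjective, then $f_*$ is an epimorphism in $\mathcal C$.*

*Proof.* Let $K=(kY\to kX)$, in degrees $0$ and $1$. The map $\mathcal D(kX,I_\nu)\to\mathcal D(kY,I_\nu)$ is injective, so $\iota K\in\mathcal K^{\le0}$ by (3.2). Hence $\operatorname{coker}f_*=H^1(\iota K)=0$. ∎

## 4. The universal property

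**Lemma 4.1.** *Each finite subset of $X\in\mathbf S$ lies in a finite $N\subseteq X$ such that $G$-conjugate tuples from $N$ are conjugate under the setwise stabilizer of $N$.*

*Proof.* We may assume $X$ is infinite. Give $X$ one relation for each orbit on each $X^n$. The resulting structure is $\omega$-saturated and has an $\omega$-categorical theory whose types are these orbits. We show that the theory is $\omega$-stable.

Combine bases of all the spaces $\mathcal D(kX,I_\lambda)$ into a single map $f\colon kX\to kZ$. By Lemma 3.1, the indicator function of any parameter-definable subset of $X$ is a finite linear combination of rows $f(z,-)$. For a countable parameter set, the rows indexed by some countable $Z_0\subseteq Z$ suffice.

Extend a $1$-type over these parameters to an ultrafilter on $X$. The type is determined by the limits of the $f(z,-)$, $z\in Z_0$. The matrix $f$ takes finitely many values, and its columns have supports of bounded size. So the limit vector is finitely supported, with entries in a fixed finite set. There are only countably many such vectors, which proves $\omega$-stability.

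Now apply smooth approximation to a countable elementary substructure containing the given subset. An elementary permutation of $N$ preserves the orbit of an enumeration of $N$, so it is induced by an element of $G$. ∎

**Lemma 4.2.** *As a complex of $G$-modules, $K=K_\lambda$ has cohomology only in degree $0$.*

*Proof.* Let $v\in K^i\subseteq kX$ be a cycle, with $i>0$, and let $U$ be a stabilizer fixing $v$. The complex of coinvariants $K_U$ has linear dual $\mathcal D(K\otimes k[G/U],k)$. By purity, $K_U$ is exact in degree $i$. So
$$v=dw+\sum_j(v_j-u_jv_j),\qquad u_j\in U,\quad v_j\in K^i.$$

Take $N\subseteq X\sqcup G/U$ as in Lemma 4.1, containing the base point of $G/U$ and the supports of all $v_j$ and $u_jv_j$. Let $\Gamma$ be the finite group of permutations of $N$ induced by elements of $U$. Applying Lemma 4.1 to the base point together with the support of $v_j$ gives $u_jv_j\in\Gamma v_j$.

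Let $a\in kU$ be the average of a set of lifts of the elements of $\Gamma$. Then $a$ fixes $v$ and kills each $v_j-u_jv_j$. Hence $v=d(aw)$. ∎

For a surjection $f\colon Y\to X$, let
$$\check C_f=(\cdots\to k[Y\times_XY]\to kY\to kX\to0)$$
be its augmented Čech complex.

**Lemma 4.3.** *Let $\Theta\colon\mathcal D^{\rm op}\to\mathrm{Vec}_k$ be a linear functor such that every $\Theta(\check C_f)$ is exact. Then $\Theta(K_\lambda)$ has cohomology only in degree $0$.*

*Proof.* Regard $\mathbf S$ as a site, with finite jointly surjective families as coverings. Its sheaves of vector spaces are the smooth $G$-modules, meaning those in which each vector is fixed by a stabilizer [MM, III.9]. By hypothesis, $X\mapsto\Theta(kX)$ is a sheaf. So $\Theta(kX)=\operatorname{Hom}_G(kX,V)$ for a smooth module $V$, naturally in maps of $G$-sets.

This identification is natural in every $\phi\in\mathcal D(kX,kY)$. To see this, take $X$ transitive and $x\in X$. Let $W$ be the orbit of $(x,y_1,\dots,y_n)$, where the $y_i$ form the support of $\phi(x)$. The composite $kW\to kX\to kY$ is a linear combination of maps of $G$-sets, and $\Theta(kX)\to\Theta(kW)$ is injective.

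A sheaf whose higher Čech cohomology vanishes for all coverings has no higher cohomology on any object (Cartan's criterion, [St, Tag 03F9]). Thus $\operatorname{Ext}^{>0}(A,V)=0$ for all $A\in\mathcal D$, with Ext taken in smooth modules. With Lemma 4.2 this gives
$$H^i\Theta(K_\lambda)=\operatorname{Ext}^i(H^0K_\lambda,V),$$
which vanishes for $i<0$. The complex $\Theta(K_\lambda)$ has no terms in positive degrees. ∎

### Proof of Theorem B(2)

By Lemma 3.3, restrictions of exact tensor functors have the stated property. Conversely, let $F\colon\mathcal P\to\mathcal E$ have it.

We first show that $F\iota(\check C_f)$ is exact. Let $f'\colon Y\times_XY\to Y$ be the base change of $f$ along itself. It has a section, so $\check C_{f'}$ is contractible. Since fibre products are $G$-subsets of products, the chain map $\check C_{f'}\to\check C_f$ is a direct summand of
$$f\otimes\mathrm{id}\colon kY\otimes\check C_f\to kX\otimes\check C_f.$$
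After applying $F\iota$, the latter map is an epimorphism on cohomology, because $F(f_*)$ is an epimorphism and $\otimes$ is exact. So the former is too. Its source has zero cohomology, hence so does its target.

Apply Lemma 4.3 to $\Theta=\operatorname{Hom}(F\iota(-),J)$, where $J$ is an injective cogenerator of $\operatorname{Ind}\mathcal E$. It follows that $F(\Delta_\lambda)$ has cohomology only in degree $0$. By duality, so does $F(\nabla_\lambda)$. Hence the monoidal triangulated functor $F_\bullet\colon\mathcal K\to D^b(\mathcal E)$, which applies $F$ termwise, is $t$-exact.

In particular this applies to the inclusion $\mathcal P\subseteq\mathcal C$. So the tilting equivalence $\Psi\colon K^b(\mathcal P)\to D^b(\mathcal C)$ (see [FG, §2.4]) is $t$-exact. It is also symmetric monoidal.

For general $F$, the functor $F_\bullet\Psi^{-1}$ now restricts on hearts to an exact tensor functor extending $F$. The extension is functorial in $F$, and is symmetric if $F$ is. If $F$ is the restriction of an exact tensor functor $E$, then $F_\bullet=D^b(E)\Psi$, so the extension is naturally isomorphic to $E$. Thus extension is quasi-inverse to restriction. ∎

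## 5. Normal measures

In a tensor category, tensor products of nonzero objects are nonzero. Exact tensor functors between tensor categories are faithful [CEOP, Theorem 2.4.1].

### Proof of Theorem B(3)

Let $F\colon\mathcal P\to\mathcal E$ be faithful, and suppose $f_*\otimes\mathrm{id}_{\langle Z\rangle}$ is a split epimorphism with $Z\neq\emptyset$. Then $\operatorname{coker}F(f_*)\otimes F\langle Z\rangle=0$ and $F\langle Z\rangle\ne0$. So $F(f_*)$ is an epimorphism. By B(2), $\mathcal C$ is an abelian envelope.

For the quotient property, consider the cohomological functor
$$\Phi(M)=\varinjlim_U\operatorname{Hom}_{\mathcal K}(\langle G/U\rangle,M),$$
where $U$ runs over stabilizers. The space $\Phi\langle X\rangle$ consists of the functions on $X$ invariant under some stabilizer, and $f_*$ acts by integration along fibres.

For a surjection $f$, normality gives $\phi\in\Phi\langle Y\rangle$ with $f_*\phi=1$. The operator $\psi\mapsto\phi(y_0)\psi(y_1,\dots,y_n)$ then contracts the complex obtained by applying $\Phi\iota$ termwise to $\check C_f$. Lemma 4.3, applied to the linear dual of $\Phi\iota$, gives $\Phi(\Delta_\lambda[i])=0$ for $i>0$. Hence $\Phi(L[1])=0$ for all $L\in\mathcal C$.

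So every $\xi\colon\mathbf 1\to L[1]$ is killed by the map $\epsilon\colon\langle Z\rangle\to\mathbf 1$, for some $Z=G/U$. Since $\epsilon\otimes\mathrm{id}_{\langle Z\rangle}$ is split by the diagonal, $\xi\otimes\mathrm{id}_{\langle Z\rangle}=0$. By rigidity, every short exact sequence in $\mathcal C$ therefore splits after tensoring with some nonzero $\langle Z\rangle$.

By the tilting equivalence, each $M\in\mathcal C$ is a subquotient of an object of $\mathcal P$. So $M\otimes\langle Z\rangle\in\mathcal P$ for some nonempty $Z$, and this object surjects onto $M$. ∎

### Two tools for non-existence

**Lemma 5.1.** *Suppose there are a faithful tensor functor $F\colon\mathcal P\to\mathcal E$ to a tensor category and a surjection $f$ such that $F(f_*)$ is not an epimorphism. Then $\mathcal P$ has no weak abelian envelope.*

*Proof.* Both $F$ and $\mathcal P\subseteq\mathcal C$ would factor through the envelope by exact faithful functors. Such functors preserve and reflect epimorphisms. This contradicts Lemma 3.3. ∎

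The second tool is restriction to a stabilizer followed by semisimplification, as used also in [EH]. For transitive $Z$, let $\mathcal P_Z$ be the category of free modules $M\otimes\langle Z\rangle$, $M\in\mathcal P$, over the commutative algebra $\langle Z\rangle$ with pointwise multiplication. We denote such a module again by $M$. Morphisms $\langle X\rangle\to\langle Y\rangle$ in $\mathcal P_Z$ are invariant functions on $Y\times X\times Z$, and $\operatorname{End}(\mathbf 1)=k$.

The algebra $\langle Z\rangle$ is separable, so its modules in $\mathcal C$ form a rigid abelian symmetric category. Therefore nilpotent endomorphisms in $\mathcal P_Z$ have trace zero.

For any Hom-finite rigid symmetric category with $\operatorname{End}(\mathbf 1)=k$ and this trace property, the Karoubi envelope modulo negligible morphisms is semisimple pre-Tannakian [EO, Theorem 2.6]. We call it the *semisimplification*. Recall that $g$ is *negligible* if $\operatorname{tr}(gh)=0$ for all $h$.

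The graph of a map $p\colon Z\to X$ defines an evaluation morphism $\pi_p\colon\langle X\rangle\to\mathbf 1$ in $\mathcal P_Z$. Formula (2.1) gives the following two facts.

**(5.1)** We have $\pi_p\pi_p^t=1$. Also $\pi_ph=h(p(Z))$ for an invariant function $h$ on $X$, viewed as a map $\mathbf 1\to\langle X\rangle$.

**(5.2)** Let $f\colon Y\to X$ be such that all orbits of $Y\times_XZ$ have measure zero over $Z$. Then $\pi_pf_*$ is negligible, so $f_*$ is not an epimorphism in the semisimplification.

Indeed, for any $h\colon\mathbf 1\to\langle Y\rangle$ in $\mathcal P_Z$, the scalar $\pi_pf_*h$ is a linear combination of the measures in (5.2).

### Proof of Theorem B(4)

Work first over a countable algebraically closed field $k_0\subset\mathbb C$ containing the values of $\mu$. Suppose normality fails for $f\colon Y\to X$. Choose transitive sets $Z_n$ such that each transitive set receives a map from $Z_n$ for all large $n$. By (2.2), there is an orbit $W_n\subseteq X\times Z_n$ over which all orbits of $Y\times_XW_n$ have measure zero.

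Let $F_n$ be the functor to the semisimplification $\mathcal E_n$ of $\mathcal P_{W_n}$. By (5.2), $F_n(f_*)$ is not an epimorphism. By (5.1) and duality, $F_n$ is injective on any given Hom space for large $n$.

A nonprincipal ultraproduct of the $\mathcal E_n$ is a tensor category over the ultrapower of $k_0$. This field is algebraically closed of cardinality $2^{\aleph_0}$, so it is $k_0$-isomorphic to $\mathbb C$. The $F_n$ thus induce a faithful $\mathbb C$-linear tensor functor on $\mathcal P$ under which $f_*$ is not an epimorphism. Apply Lemma 5.1. ∎

## 6. Proof of Theorem A

### 6.1 The dictionary

A subobject of $y\times_xz$ is *ample* if it surjects onto $y$ and $z$. We use *Goursat's lemma* for exact Mal'cev categories [Kn, Appendix A]: such a subobject equals $y\times_cz$, where $y\to c\leftarrow z$ is its pushout. These two maps are surjections over $x$.

Snowden [Sn, Theorems 1.1 and 7.5] constructs a group $G$ and a functor $A$ from $\mathcal R$ to $G$-sets that preserves finite limits and surjections. It has the following properties.

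* $A(x)=\coprod_{u\subseteq x}B(u)$, with each $B(u)$ transitive.
* $G$-maps $B(y)\to B(x)$ correspond bijectively to surjections $y\to x$.
* For surjections $y\to x\leftarrow z$,
$$B(y)\times_{B(x)}B(z)=\coprod_{v\subseteq y\times_xz\text{ ample}}B(v).\tag{6.1}$$
* The finite unions of sets $B(x)$ form an oligomorphic class $\mathbf S$, with measure $\mu(B(e))=\omega_e$.
* There is an equivalence $\mathcal T(\mathcal R,\delta)\simeq\mathcal P(\mathbf S,\mu)$. It sends $[x]$ to $\langle A(x)\rangle$ and a relation $r$ to the indicator function of $A(r)$.

This class satisfies (E). For an ample $v=y\times_cz$ in $y\times z$, the indicator function of $B(y)\times_{B(c)}B(z)$ has the required form. By (6.1), it is the indicator function of $B(v)$ plus those of orbits $B(v')$ with $v'\subsetneq v$. Induct on $v$.

The resulting category $\mathcal C$ is the category $\mathcal C(\mathcal R,\delta)$ of [FG]. To see this, note that $B(e)$ has infinite fibres for a non-invertible surjection $e\colon y\to x$, since $B(y\times_x\cdots\times_xy)$ consists of tuples with distinct entries. By Goursat's lemma, $B(z)\preceq B(x)$ therefore means that $z$ is a quotient of $x$. Hence, if $X_\lambda=B(x)$, then $x$ is the least object in the subquotient order for which $T(\lambda)$ is a summand of $[x]$. So the order used in [FG] refines ours. In both categories $\Delta_\lambda$ is the projection of $T(\lambda)$ to the left orthogonal of the smaller tilting objects in $K^b(\mathcal P)$. The two $t$-structures thus agree.

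**Lemma 6.1.** *Let $e\colon y\to x$ be indecomposable and let $w\to x$ be a surjection.*

1. *The proper ample subobjects of $y\times_xw$ are the graphs of the surjections $w\to y$ over $x$.*
2. *The base change $e_w\colon y\times_xw\to w$ is indecomposable. If there is no surjection $w\to y$ over $x$, then $\omega_{e_w}=\omega_e$.*
3. *If there is a surjection $x\times z\to y$ over $x$, then $e$ is a product projection.*

*Proof.* (1) In Goursat's lemma, $c$ must be $x$ or $y$.

(2) Base change along a surjection reflects isomorphisms, so $e_w$ is not invertible. Put $v=y\times_xw$ and let $v\to u\to w$ be a factorization into surjections. Then $v$ is ample in $y\times_xu$. By (1), either $v\cong u$, or $v=y\times_xu$ and hence $u\cong w$. The claim on $\omega$ follows from (1), (6.1) and the base change axiom.

(3) The induced map $x\times z\to y\times z$ is an isomorphism onto an ample subobject $y\times_cz$. The surjection $x\times z\to x\times c$ factors through $y$. So $e$ is a composite of surjections $y\to x\times c\to x$. If $c=1$, then $e\times\mathrm{id}_z$ is invertible, which is impossible. Hence $y\cong x\times c$. ∎

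### 6.2 Condition (a) implies normality

The maps that split after tensoring with some nonzero $\langle Z\rangle$ are closed under composition and finite sums. So it suffices to treat $B(e)$ for indecomposable $e$. If $\omega_e\ne0$, use (2.2).

Otherwise $e$ is a projection $x\times s\to x$, and $s\to1$ is indecomposable. Fix $a\in B(x)$. By Lemma 6.1(1), a pair $(a,b)$ with $b\in B(s)$ lies in $B(x\times s)$ unless $b=p(a)$ for a surjection $p\colon x\to s$.

Choose $n$ larger than the number of such surjections, and put $Z=B(s^n)$. Its elements are tuples $(b_1,\dots,b_n)$ of distinct points of $B(s)$. Selecting the first $b_i$ with $(a,b_i)\in B(x\times s)$ gives an equivariant section of $B(x\times s)\times Z\to B(x)\times Z$. Thus $\mu$ is normal.

### 6.3 If (a) fails, there is no envelope

Fix an indecomposable $e\colon y\to x$ with $\omega_e=0$ that is not a product projection. We construct a *symmetric* functor as in Lemma 5.1, with *pre-Tannakian* target over $k$.

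#### Case 1: no proper subobject of $y$ surjects onto $x$

Call an object $m$ *minimal* if it has no proper subobject. Quotients of minimal objects are minimal.

*Claim.* For fixed $r$, the number of subobjects of $r\times m$ is bounded independently of the minimal object $m$.

By Goursat's lemma each subobject is $r'\times_dm$, with $r'\subseteq r$ and $d$ a quotient of $r'$. So it suffices to bound the number of surjections $m\to d$ for fixed $d$.

Given distinct surjections $f_1,\dots,f_N$, colour each pair $i<j$ by the image of $(f_i,f_j)$ in $d\times d$. If $N$ is large in terms of $d$, Ramsey's theorem gives a monochromatic triple, say $f_1,f_2,f_3$. Its colour is the fibre product of two maps $p,q\colon d\to c$. Then
$$qf_2=pf_1=qf_3=pf_2,$$
so $p=q$ and the colour contains the diagonal. The colour is a quotient of $m$, hence minimal, so it equals the diagonal. Then $f_1=f_2$, a contradiction. This proves the claim.

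For every finite set $J$ of objects in a skeleton of $\mathcal R$, choose a minimal subobject $m_J\subseteq\prod_{r\in J}r$, compatibly with the projections. This is possible because a cofiltered limit of nonempty finite sets is nonempty. Put $Z_J=B(x\times m_J)$ and
$$\mathcal P_\infty=\varinjlim_J\mathcal P_{Z_J},$$
where the transition functors pull back matrices. By the claim, $\mathcal P_\infty$ is Hom-finite. Its nilpotent endomorphisms have trace zero. Let $F_1\colon\mathcal T(\mathcal R,\delta)\to\mathcal E_1$ be the functor to its semisimplification.

For each relation $r$, some $Z_J$ maps to $A(r)$. So $F_1(r)\ne0$ by (5.1).

The hypothesis of Case 1 and Lemma 6.1 show that $A(y)\times_{A(x)}Z_J$ is the single orbit $B(y\times m_J)$, of measure $\omega_e=0$ over $Z_J$. By (5.2), applied for every $J$, there is a nonzero $\pi\colon F_1[x]\to\mathbf 1$ with $\pi\circ F_1(A(e)_*)=0$.

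Let $F_2\colon\mathcal T(\mathcal R,1)\to\mathcal C(\mathcal R,1)$ be the embedding for the constant degree function $1$. On objects $[z]$ and relations $r$, define
$$F\colon\mathcal T(\mathcal R,\delta)\to\mathcal E_1\boxtimes\mathcal C(\mathcal R,1),\qquad F[z]=F_1[z]\boxtimes F_2[z],\quad F(r)=F_1(r)\boxtimes F_2(r),$$
and extend linearly. When relations are composed, the first factor contributes the scalar given by $\delta$ and the second contributes $1$. So $F$ is a symmetric tensor functor. Its target is pre-Tannakian.

The functor $F$ is faithful, because the $F_2(r)$ are linearly independent and all $F_1(r)\ne0$. The nonzero map $\pi\boxtimes\mathrm{id}$ kills $F(A(e)_*)$, which is therefore not an epimorphism.

#### Case 2: some proper subobject of $y$ surjects onto $x$

**Lemma 6.2.** *Let $e_i\colon y_i\to w$ $(i=1,2)$ be indecomposable, with $\omega_{e_1}=\omega_{e_2}$. Suppose they become isomorphic after base change along a surjection $w'\to w$. If a proper subobject of $y_1$ surjects onto $w$, then $y_1\cong y_2$ over $w$.*

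*Proof.* Suppose not, and let $\theta\colon y_1\times_ww'\to y_2\times_ww'$ be the isomorphism. By Lemma 6.1(1), $y_1\times_wy_2$ has no proper ample subobject. So the map $y_1\times_ww'\to y_1\times_wy_2$ induced by $\theta$ is surjective.

Let $u\subsetneq y_1$ surject onto $w$. Pulling back to $u$ shows:

$(*)$ the map $u\times_ww'\to y_2$ induced by $\theta$ is surjective.

Thus $\theta(u\times_ww')$ is a proper ample subobject of $y_2\times_ww'$, hence a graph. It follows that $u\to w$ is an isomorphism. By symmetry the same holds for proper subobjects of $y_2$ that surject onto $w$. Therefore
$$\omega_{e_i}=\delta(e_i)-\#\{\text{sections of }e_i\}.$$

Base change invariance gives $\delta(e_1)=\delta(e_2)$. As $e_1$ has the section $u$, the map $e_2$ also has a section, with image $u_2\subsetneq y_2$.

Let $w''\subseteq w'\cong u\times_ww'$ be the preimage of $u_2$ under the map in $(*)$. It surjects onto $w$, so $(*)$ also holds with $w''$ in place of $w'$. But now the image lies in $u_2$, a contradiction. ∎

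Consider the category of surjections $w\to x$, with surjections over $x$ as morphisms. Let $\mathcal F$ be the full subcategory of those $w$ that have no morphism to $y$. It is closed under quotients over $x$ and has three further properties.

**(F1)** *$x\times z\in\mathcal F$ for every $z$.* This is Lemma 6.1(3).

**(F2)** *If $v\to w$ is a morphism with $w\in\mathcal F$ and $v\notin\mathcal F$, then $\omega_{v\to w}=0$.* By Lemma 6.1(1), $v$ surjects onto $y\times_xw$. By Lemma 6.1(2), $\omega_{e_w}=0$. Now use multiplicativity.

**(F3)** *Every diagram $w_1\to w\leftarrow w_2$ in $\mathcal F$ can be completed to a commutative square in $\mathcal F$.*

To prove (F3), we may assume by induction that $w_1\to w$ is indecomposable. Suppose no ample subobject of $v=w_1\times_ww_2$ lies in $\mathcal F$. Then (F2) and the base change axiom give $\omega_{w_1\to w}=0$.

As in (F2), $v$ surjects onto $y\times_xw_2$. This surjection is an isomorphism, since $v\to w_2$ is indecomposable. So $e_w$ and $w_1\to w$ become isomorphic over $w_2$, and both have $\omega=0$. By the hypothesis of Case 2, a proper subobject of $y\times_xw$ surjects onto $w$. Lemma 6.2 gives $w_1\cong y\times_xw$, contradicting $w_1\in\mathcal F$.

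*The Fraïssé limit of $\mathcal F$.* We seek a set-valued functor $B'$ on the surjections $w\to x$ such that:

* $B'(x)$ is a point, and the analogue of (6.1) holds for all fibre products;
* $B'(w)=\emptyset$ for $w\notin\mathcal F$;
* morphisms in $\mathcal F$ induce surjections.

These are first-order axioms in a many-sorted language. For any tower $(w_n)$ in $\mathcal F$, the functor $\varinjlim\operatorname{Hom}(w_n,-)$ satisfies the first two. By (F3), the tower can be chosen to satisfy any finitely many instances of the third, by solving the countably many lifting problems in turn. By compactness a model exists, and we take a strongly $\omega$-homogeneous one.

The first and third axioms give a back-and-forth argument showing that all elements of $B'(w)$ have the same type. So the automorphism group $H$ of the model is transitive on $B'(w)$ for each $w\in\mathcal F$. The finite unions of these $H$-sets form an oligomorphic class $\mathbf S'$. It satisfies (E), by the argument in §6.1.

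*A measure on $\mathbf S'$.* Suppose $p\colon v\to w$ in $\mathcal F$ induces a bijection. Then the diagonal is the only ample subobject of $v\times_wv$ lying in $\mathcal F$. So $\omega_p=1$, by (F2) and base change.

The graph of an $H$-map $g\colon B'(w_1)\to B'(w_2)$ of transitive sets is an orbit $B'(v)$. Thus $g=B'(q)B'(p)^{-1}$ for morphisms $p,q$ out of $v$. Put $\mu'(g)=\omega_q$. Any other such presentation maps onto $v$ by a morphism inducing a bijection, so $\mu'$ is well defined.

Using these presentations, any composable pair or cospan of maps of transitive sets is isomorphic to one coming from $\mathcal F$. The measure axioms for $\mu'$ therefore follow from those for $\mu$. In the base change axiom, the omitted terms vanish by (F2).

*The functor.* For $X\in\mathbf S$, decompose $X\times B(x)$ into orbits $B(w)\to B(x)$ and replace each by $B'(w)$. This defines a functor $\Xi\colon\mathbf S\to\mathbf S'$. It preserves disjoint unions, and it preserves finite limits by (6.1) for $B$ and $B'$. By (F2) it preserves the measures of fibres. By (2.1) and Theorem B(1), it induces a symmetric tensor functor
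$$F\colon\mathcal P(\mathbf S,\mu)\to\mathcal P(\mathbf S',\mu')\subseteq\mathcal C'$$
with $\mathcal C'$ pre-Tannakian.

By (F1), $\Xi B(z)\supseteq B'(x\times z)\ne\emptyset$ for every $z$. So $F$ is faithful. The diagonal of $B(x)\times B(x)$ gives a fixed point of $\Xi B(x)$. Its preimage in $\Xi B(y)$ is $B'(y)=\emptyset$. Hence $F(B(e)_*)$ is not an epimorphism.

### 6.4 Conclusion

By §6.2 and Theorem B(3), (a) implies (b) and (d). The implication (d)⇒(b) is [CEOP, Theorem 2.2.1]: a fully faithful tensor functor is an abelian envelope if every object of the target is a quotient of an object in its image. The implication (b)⇒(c) is trivial, and (c)⇒(a) follows from §6.3 and Lemma 5.1.

The symmetric and pre-Tannakian variants follow in the same way. Indeed, Theorem B(2) respects symmetry, and the functors of §6.3 are symmetric with pre-Tannakian targets. ∎

## 7. Examples

**1. Abelian categories.** Let $\mathcal R$ be abelian, and put $t_S=\delta(S\to0)$ for each simple object $S$. An indecomposable surjection has a simple kernel $S$, and
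$$\omega_e=t_S-\#\{\text{sections of }e\}.$$
It is a product projection exactly when it splits. So *an envelope exists if and only if $t_S\ne0$ for every non-injective simple $S$.* For finite $\mathbb Z/p^n$-modules with $n\ge2$, it exists exactly when $t\neq0$.

**2. Nilpotent groups.** For finite nilpotent groups, let $\delta(e)=\prod_pt_p^{v_p(|\ker e|)}$. Minimal normal subgroups are central of prime order, so the same calculation applies. *An envelope exists if and only if all $t_p\ne0$.*

This includes $\delta(e)=|\ker e|^n$ for integers $n\ge0$, where the measure is not quasi-regular. Indeed, for any $z$ and any $p\nmid|z|$, the projection $z\times(\mathbb Z/p)^{n+1}\to z\times(\mathbb Z/p)^n$ has $\omega=0$.

**3. Solvable groups.** For finite solvable groups, let $\delta(e)=|\ker e|^n$ with $n\ge0$ an integer. For indecomposable $e$, the invariant $\omega_e$ is $|\ker e|^n$ minus the number of complements of $\ker e$.

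If $n=0$ and $\omega_e=0$, the complement is unique, hence normal, so $e$ is a product projection. If $n\ge1$, the kernel of
$$\mathbb F_3^n\rtimes\{\pm1\}\to\mathbb F_3^{n-1}\rtimes\{\pm1\}$$
is not central and has $3^n$ complements. So *an envelope exists if and only if $n=0$.* The same surjection rules out an envelope for the category of all finite groups when $n\geq1$.

**4. Iterated wreath products.** Let $\mathcal R$ be the opposite of the category of maps of finite sets $V\to W$. Give weight $u$ to each added point of $V$ and weight $t$ to each added point of $W$. This interpolates the groups $S_u\wr S_t$.

Adding a point to $W$ is a product projection. Adding a point to the fibre $V_w$ is not, and has $\omega=u-|V_w|$. So *an envelope exists if and only if $u\notin\{0,1,2,\dots\}$*, whatever the value of $t$.
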